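# Model studies of modulated Co/Cu spin valves with the weakest possible exchange bias of the free Co monolayer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far a modulated biasing slab can reduce the exchange coupling $j(n)$ to a free Co monolayer across $n$ Cu planes. We use a one-band confinement model at zero temperature and include all multiple reflections. Any finite Co/Cu sequence can be continued, by whole Co and Cu monolayers only, so that $|j(n)|\le C\exp(-c_1\sqrt n)$, in place of the usual power law. The strong antiferromagnetic coupling inside the slab can be kept as nearly unchanged as one wishes. This law is optimal up to the constant in the exponent: for every slab, $j(n)$ exceeds $\exp(-c_2\sqrt n)$ in magnitude, with each sign, for infinitely many $n$.

---

Magnetic layers separated by a non-magnetic metal have an exchange coupling that oscillates with the number $n$ of spacer planes [1]. The effect is explained by quantum confinement [2] or, equivalently, by multiple reflection of the electrons [3]. Its amplitude at zero temperature normally falls as $n^{-2}$. It also depends on planes far from the spacer, even on a cap layer [4].

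In a spin valve one wants this coupling to be small. Krompiewski, Süss and Krey [5] studied superlattices in which a free Co monolayer faces a $CoCu_2CoCu_2Co$ trilayer. Their first-principles results for $3\le n\le6$ give an antiferromagnetic coupling $J$ inside the trilayer and a ferromagnetic coupling $j$ to the free layer, about ten times weaker except at $n=4$. They concluded that the buried planes reduce $j$. They left its sign for larger $n$ open and called for confinement-model calculations in that limit.

The strongest suppression by coherent design of the magnetic slabs known to us is that of Chang and Hong [6], who obtain an $n^{-4}$ law by tuning both slabs to a resonance. Exponential decay is possible if the *spacer* is replaced by a superlattice without critical spanning vectors [7]. Here the spacer remains an ordinary metal.

The aim of this letter is to find the ultimate limit of the reduction seen in [5]. To first order in the potentials, the spin contrast of a slab is a power series with coefficients $0,\pm1$. Güntürk [8] used the error feedback of sigma-delta converters to construct $\pm1$ series that vanish like $\exp(-c/|1-z|)$, a rate that is optimal by a theorem of Borwein, Erdélyi and Kós [9]. We borrow his feedback idea and combine it with layer stripping, as in Schur's algorithm. The new difficulty is that the planes may scatter strongly, so that both the reflection amplitude and the energy depend nonlinearly on the sequence.

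We take free motion along the planes, with density of states $\nu$ per spin and unit area. Across the planes,

$$-\psi_{l+1}-\psi_{l-1}+V_l^\sigma\psi_l=\varepsilon\psi_l .$$

The pair $(V_l^\uparrow,V_l^\downarrow)$ is $(0,0)$ for Cu, $(u_\uparrow,u_\downarrow)$ for Co↑ and $(u_\downarrow,u_\uparrow)$ for Co↓. The real numbers $u_\uparrow\ne u_\downarrow$ are arbitrary. The Fermi energy is $E_F=-2\cos k_F$, where $0<k_F<\pi$ and $k_F/\pi$ is irrational. We put $q=2k_F$.

A *slab* is any set of potentials $|V_l^\sigma|\le V_*$ on $l\ge0$ whose first plane is Co↑. Its moments are held fixed. The planes $l<0$ are Cu, except for the free Co monolayer at $l=-d$, where $d=n+1$. If the slab begins with the trilayer, the relevant configurations are

$$\begin{array}{ll}
(i)& Co{\uparrow}\;Cu_n\;Co{\uparrow}\,Cu_2\,Co{\downarrow}\,Cu_2\,Co{\uparrow}\;X,\\
(ii)& Co{\downarrow}\;Cu_n\;Co{\uparrow}\,Cu_2\,Co{\downarrow}\,Cu_2\,Co{\uparrow}\;X,\\
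(iii)& Co{\uparrow}\;Cu_n\;Co{\uparrow}\,Cu_2\,Co{\uparrow}\,Cu_2\,Co{\uparrow}\;X,
\end{array}$$

where $X$ is the rest of the slab. Their grand potentials per unit area define

$$j=\tfrac12(E_2-E_1),\qquad J=\tfrac14(E_1-E_3).\tag{1}$$

These are the definitions of [5], adapted to a single thick spacer. For any other slab, $j$ is likewise defined by reversing the free plane. Our results are as follows.

**(A)** *Every finite Co/Cu sequence starting with Co↑ can be continued to a half-infinite slab of Co↑, Co↓ and Cu planes such that, for some $C,c_1>0$ and all $n$,*

$$|j(n)|\le Ce^{-c_1\sqrt n}.$$

**(B)** *There is a constant $c_2$, depending only on $k_F,u_\uparrow,u_\downarrow,V_*$, such that for every slab each of the inequalities*

$$j(n)>e^{-c_2\sqrt n},\qquad j(n)<-e^{-c_2\sqrt n}$$

*holds for infinitely many $n$.*

**(C)** *Let $X$ start with $D$ Cu planes. As $D\to\infty$, $j(n)$ and $J(n)$ approach their values for pure Cu behind the trilayer, uniformly in $n$ and in the rest of $X$. For pure Cu, $J(n)$ has a limit $J_\infty$, which is negative in an open range of parameters. Whenever $J_\infty<0$, there is therefore a Co/Cu slab with $J<0$ and $|J|\ge c\,e^{c_1\sqrt n}|j|$ for all large $n$, where $c>0$.*

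Below, $C$ and $c$ denote positive constants that may change from line to line.

*The coupling in terms of reflection amplitudes.* Put

$$\varepsilon=-z-1/z,\qquad z=e^{ik_F-Y/2}.$$

Then $Y=0$ is the Fermi energy, and $\operatorname{Im}\varepsilon=2\sin k_F\sinh(Y/2)$ for $Y>0$. The solution that is square summable inside the slab equals $z^l+r_\sigma z^{-l}$ for $l\le0$. The ratios $g_l=\psi_l/\psi_{l-1}$ are surface Green functions, with

$$\operatorname{Im}g_l>0,\qquad \frac1{g_l}=V_l-\varepsilon-g_{l+1},\qquad r=\frac{g_0-z}{z(1-g_0z)}.\tag{2}$$

Since $|g_0-z|\le|g_0-\bar z|$, it follows that $|z^2r|\le1+(1-|z|^2)/\sin(\arg z)$. Also $r_\sigma=-u_\sigma z+O(z^2)$ for small $z$. Thus $r_\sigma$ and the spin contrast

$$F=r_\uparrow-r_\downarrow$$

are analytic and bounded in the half-strip $\operatorname{Re}Y>0$, $|\operatorname{Im}Y|<Y_*=\min(k_F,\pi-k_F)$. All these bounds are uniform over slabs.

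A single Co plane has the amplitudes $b_\sigma=-u_\sigma/(z^{-1}-z+u_\sigma)$. Before the free plane is inserted, the diagonal Green function at its site is $G=(1+rz^{2d})/(z^{-1}-z)$. By Lloyd's formula [10], adding a potential $u$ at one site changes the grand potential by

$$\frac\nu\pi\operatorname{Im}\int_{-\infty}^{E_F}(E_F-\varepsilon)\ln[1+uG(\varepsilon+i0)]\,d\varepsilon .\tag{3}$$

Here $1+uG$ equals $1-brz^{2d}$ times a factor that cancels in $E_2-E_1$. Turning the contour onto $Y>0$ gives the usual reflection formula [3],

$$j=\operatorname{Im}\int_0^\infty K\ln\frac{(1-b_\downarrow r_\uparrow z^{2d})(1-b_\uparrow r_\downarrow z^{2d})}{(1-b_\uparrow r_\uparrow z^{2d})(1-b_\downarrow r_\downarrow z^{2d})}\,dY,\qquad K=\frac\nu{2\pi}(\varepsilon-E_F)\frac{d\varepsilon}{dY}.\tag{4}$$

The function $K$ has a simple zero at $Y=0$, and $|K|\le Ce^Y$. Because $|b_\sigma|<1$ at $Y=0$, there are $\theta<1$ and an integer $d_0\ge2$ such that $|b_\sigma r_{\sigma'}|e^{-d_0Y}\le\theta$ for all $Y>0$. For $t=d-d_0\ge0$ we may expand the logarithm:

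$$j=\operatorname{Im}\sum_{m\ge1}\int_0^\infty f_m\,e^{m(iq-Y)t}\,dY,\qquad |f_m|\le C\theta^m|F|e^{-Y},\tag{5}$$

where $f_m=(K/m)(b_\uparrow^m-b_\downarrow^m)(r_\uparrow^m-r_\downarrow^m)z^{2md_0}$.

A bound $|F|\le Ce^{-\mu/Y}$ therefore implies $|j|\le Ce^{-2\sqrt{\mu t}}$. To prove (A), we build a slab for which both $r_\uparrow$ and $r_\downarrow$ obey such a bound. Two preparations are needed.

*What a finite sequence can do at the Fermi energy.* Placing one plane in front of a slab changes $r$ into $A(z^2r)$, where $A(x)=b+(1+b)^2x/(1-bx)$ and $b=0$ for Cu. For $|z|=1$ this map belongs to the group $\mathcal G$ of automorphisms of the unit disc. A finite sequence, which we call a *word*, thus gives an element of $\mathcal G\times\mathcal G$ at $Y=0$, one map for each spin. We claim that these elements are dense.

Let $\Gamma$ be their closure. Since $q/2\pi$ is irrational, the Cu planes supply all rotations $R_\phi$ common to both spins. Hence $\Gamma$ contains $(A_\uparrow,A_\downarrow)$ and $(A_\downarrow,A_\uparrow)$. Represent $A_\sigma$ by an $SU(1,1)$ matrix with first row $(v_\sigma,w_\sigma)$. The trace of $A_\uparrow R_\phi A_\downarrow R_\phi$ is

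$$2\operatorname{Re}(v_\uparrow v_\downarrow e^{i\phi})+2\operatorname{Re}(w_\uparrow\bar w_\downarrow).$$

It vanishes for some $\phi$, because $|v_\sigma|>|w_\sigma|$. For this $\phi$, both $A_\uparrow R_\phi A_\downarrow R_\phi$ and $A_\downarrow R_\phi A_\uparrow R_\phi$ have order two in $\mathcal G$. So $\Gamma$ contains the inverses of its generators and is a closed subgroup.

Its Lie algebra consists of pairs of vector fields $(\kappa+i\kappa'x-\bar\kappa x^2)\partial_x$ with real $\kappa'$. Conjugating the generator of rotations by $A_\sigma$ gives $\kappa_\sigma=-ib_\sigma/(1-|b_\sigma|^2)$. Common rotations multiply $\kappa$ by a phase and fix $\kappa'$. The algebra therefore contains, with $\kappa'=0$, the complex span of $(\kappa_\uparrow,\kappa_\downarrow)$ and $(\kappa_\downarrow,\kappa_\uparrow)$.

Now $b_\uparrow\ne b_\downarrow$, and the identity $\operatorname{Re}b_\sigma=-|b_\sigma|^2$ excludes $b_\uparrow=-b_\downarrow$. The span is thus $\mathbb C^2$, and commutators supply the remaining directions. Since $\mathcal G\times\mathcal G$ is connected, it equals $\Gamma$. Density clearly persists if all words must begin with the sequence prescribed in (A).

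*Power series up to exponentially small errors.* Let $0<Z\le1$ and $\zeta=e^{-Z}$. For $\xi=\sum_{m\ge0}\xi_m\zeta^m$ and $0\le s\le3$, define

$$|\xi|_s=\sup_{M\ge0}\,(1+M)^s\sum_{m\ge M}|\xi_m| .$$

For a function $f$ on $(0,1]$, define

$$\|f\|_s=\inf_\xi\Big\{|\xi|_s+\sup_Z e^{1/Z}|f-\xi|\Big\}.$$

This is a complete norm that dominates $\sup|f|$. Splitting a convolution at $M/2$ gives $\|f\tilde f\|_s\le C\|f\|_s\|\tilde f\|_s$. We need two further estimates:

$$\|f\|_3\le C\sup_{|Z|<2}|f|\quad\text{if $f$ is analytic in }|Z|<2,\tag{6}$$

$$\|Z^2f\|_2\le C\|f\|_1 .\tag{7}$$

To prove (6), let $B=\exp[-1/(1-\zeta)]$. Then $|B|\le1$ in the unit disc, and $B\le e^{-1/Z}$ for $0<Z\le1$. Split the Laurent series at $\zeta=1$ as

$$f/B=U+(1-\zeta)^9\tilde U,$$

with $\tilde U$ analytic near $1$ and $U$ analytic for all $\zeta\ne1$. Set $\xi=BU$. Near $\zeta=1$ this equals $f-(1-\zeta)^9B\tilde U$. Each derivative costs at most two powers of $1-\zeta$, so $\xi$ has four continuous derivatives on the closed disc. Hence $\xi_m=O(m^{-4})$ and $f-\xi=O(e^{-1/Z})$. The splitting is linear in $f$ and bounded by Cauchy's estimates, which proves (6).

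In particular, for real $t\ge0$, apply this splitting to the second factor of $e^{-tZ}=\zeta^{\lfloor t\rfloor}e^{-(t-\lfloor t\rfloor)Z}$. Up to a uniform error $O(e^{-1/Z})$, it represents $e^{-tZ}$ by a series with $|\xi|_0\le C$ and $|\xi|_3\le C(1+t)^3$.

To prove (7), take a Schwartz function $\chi$ whose Fourier transform equals $1$ on $[-3,3]$. The transform of $e^{-Zv^2}$ is $\sqrt{\pi/Z}\,e^{-k^2/4Z}$. Convolution with $\chi$ therefore changes the first two $v$-derivatives of this Gaussian by $O(e^{-1/Z})$, uniformly in $v$. We use

$$Z^2e^{-Zv^2}=\Big(\frac{\partial_v^2}{4v^2}-\frac{\partial_v}{4v^3}\Big)e^{-Zv^2}$$

at $v=\sqrt m\ge1$ and obtain

$$Z^2\zeta^m=\int\Big[\frac{\chi''(\sqrt m-v)}{4m}-\frac{\chi'(\sqrt m-v)}{4m^{3/2}}\Big]e^{-Zv^2}dv+O(e^{-1/Z}).$$

Inserting the series for $e^{-Zv^2}$ gives $Z^2\zeta^m=\xi^{(m)}+O(e^{-1/Z})$, uniformly in $m$, with

$$|\xi^{(m)}|_0\le C(1+m)^{-1},\qquad|\xi^{(m)}|_3\le C(1+m)^2 .$$

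For $m=0$ this follows from (6). The absolute sum of the coefficients of $\sum_m\xi_m\xi^{(m)}$ from index $M$ onwards is then at most

$$C\sum_{m\ge M}\frac{|\xi_m|}{1+m}+\frac C{(1+M)^3}\sum_{m<M}(1+m)^2|\xi_m|\le\frac{C|\xi|_1}{(1+M)^2},$$

because summation by parts bounds the second sum by $2M|\xi|_1$. This proves (7). The gain of one power will let the feedback absorb all multiple reflections.

*Construction of the slab.* Take a small $\rho$ such that $\delta=\rho^{3/2}$ is rational. Thus $\rho^2\ll\delta\ll\rho$. Let $\Lambda$ be a large integer with $\delta\Lambda$ integral, and put $Z=\Lambda Y$. The slab will consist of cells

$$W\;Cu_{\delta\Lambda}\;W'\;Cu_{(1-2\delta)\Lambda},$$

where $W,W'$ are words. Removing a cell changes a reflection amplitude $x$ into a Möbius function of $x$, which we write as $e^Z\Theta(Z;x)$.

Let $\tau_\gamma(x)=(x-\gamma)/(1-\bar\gamma x)$. Prescribe, separately for each spin, any complex $|\gamma|\le\rho$, any real $|\phi|\le\delta$, and $\lambda\in\{0,1/\sqrt2\}$. We can then choose the cell so that

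$$\Theta(Z;x)=e^{i\phi-2\delta Z}\,\tau_{-\lambda}\big(e^{\delta Z}\tau_\lambda(\tau_\gamma(x))\big)+O(\rho^2)\tag{8}$$

for $|Z|\le3$ and $|x|\le\frac12$.

Indeed, the inverse maps of $W$ and $W'$ need only approximate $\tau_\lambda\tau_\gamma$ and $e^{i\phi}\tau_{-\lambda}$, up to rotations that compensate the phases of the Cu layers. These targets lie in a compact set independent of $\Lambda$. By density, a finite list of words, all with the prescribed beginning, approximates this set as well as we wish at $Y=0$. We then take $\Lambda$ so large that the maps of these words vary equally little for $|Y|\le3/\Lambda$.

Until the induction below is complete, all constants are independent of $\rho$, of $\Lambda$ and of the cell number. We have

$$\tau_{-\lambda}(e^{\delta Z}\tau_\lambda(x))=x+\delta Z\,\frac{(x-\lambda)(1-\lambda x)}{1-\lambda^2}+O(\delta^2).$$

The fraction has slope $1$ or $3$ at $x=0$. For $x=O(\rho)$, eqn. (8) and Cauchy's estimate therefore give

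$$\Theta=x-\gamma+O(\delta),\qquad\partial_x\Theta=e^{i\phi\pm\delta Z}[1+O(\rho^2)],\tag{9}$$

where $\lambda$ selects the sign. Physically, $Cu_{\delta\Lambda}$ is a Fabry–Pérot cavity that adjusts the delay of each spin separately.

We choose the cells one after another. For each spin we keep a record $x_i(Z)$ of the amplitude required of the cells $i,i+1,\dots$, starting from $x_0=0$. It has the form

$$x=ay,\qquad a=e^{\alpha+\beta Z},\qquad y=p+(1-\zeta)^2\xi ,$$

where $p$ is a polynomial in $\zeta$ of degree at most one. Write $[y]_s=|p|_0+|\xi|_s$. Initially $a=1$ and $y=0$. The induction hypotheses are

$$[y]_1\le\rho,\qquad|\alpha|\le\delta,\qquad|\operatorname{Im}\beta|\le\delta,\qquad|\operatorname{Re}\beta|\le2\delta,\tag{10}$$

$$|a|=1-|ap|^2+O(Z^2)\quad\text{for imaginary }Z\to0 .\tag{11}$$

No uniformity is needed in (11), which only equates two Taylor coefficients on each side.

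For the next cell, let $\gamma$ be the coefficient of $\zeta^0$ in $y$, and let $\phi=-\operatorname{Im}\alpha$. Choose the sign in (9) opposite to that of $\operatorname{Re}\beta$. Define $a'=e^{\alpha'+\beta'Z}$ by requiring $a'=a\,\partial_x\Theta(Z;ap)+O(Z^2)$. By (9),

$$\alpha'=\alpha+i\phi+O(\rho^2),\qquad\beta'=\beta\pm\delta+O(\rho^2),\qquad\frac{a\,\partial_x\Theta(Z;ap)}{a'}=1+Z^2O(\rho^2).\tag{12}$$

Now expand $\Theta(Z;ay)$ in powers of $ay-ap=a(1-\zeta)^2\xi$. By (6), the $k$-th Taylor coefficient has $\|\cdot\|_1$-norm at most $C4^k$. Since $|\xi|_1\le\rho$, the series converges in that norm. After division by $a'$:

- the constant term is $p-\gamma$ plus an analytic function of size $O(\delta)$;
- the linear term is $(1-\zeta)^2\xi\,[1+Z^2O(\rho^2)]$;
- the higher terms sum to $(1-\zeta)^4$ times a function of norm $O(\rho^2)$.

Let $Sy=(y-\gamma)/\zeta$ denote the backward shift of a power series. Multiplying by $e^Z=1/\zeta$, we find

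$$e^Z\Theta(Z;ay)/a'=Sy+e_1+(1-\zeta)^2Z^2e_2,$$

where $e_1$ is analytic and $O(\delta)$ for $|Z|\le3$, and $\|e_2\|_1=O(\rho^2)$. Write $e_1$ as a linear polynomial in $\zeta$ plus $(1-\zeta)^2$ times an analytic function. Then (6) and (7) supply a power series $h$ such that

$$e^Z\Theta(Z;ay)=a'(Sy+h)+O(e^{-1/Z}),\qquad[h]_2\le C\delta .\tag{13}$$

We set $y'=Sy+h$ and verify (10) and (11) for the primed quantities. First,

$$S\big(p+(1-\zeta)^2\xi\big)=Sp+\xi_0(\zeta-2)+(1-\zeta)^2S\xi,\qquad S^2p=0 .$$

Hence the polynomial part of $S^mh$ is $O(\delta(1+m)^{-2})$. The tail of its $\xi$-part from index $M$ onwards is $O(\delta(1+M+m)^{-2})$. Since $y_{i+1}=\sum_{m=0}^iS^mh_{i-m}$, summation over $m$ gives $[y']_1\le C\delta\le\rho$.

Next, (12) and our choices give $\operatorname{Im}\alpha'=O(\rho^2)$ and $|\operatorname{Re}\beta'|\le2\delta$.

The other two components are controlled by current conservation. For imaginary $Z$, $\Theta$ is an automorphism of the disc, so

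$$|\partial_x\Theta|=\frac{1-|\Theta|^2}{1-|x|^2}.$$

Moreover, (13) implies $a'p'=e^Z\Theta(Z;ap)+O(Z^2)$. This holds first for real $Z$, and then for complex $Z$ because both sides are analytic. With the definition of $a'$, these two relations carry (11) over to $a',p'$. Since $a'p'=O(\rho)$ for $|Z|\le3$, it follows that $\operatorname{Re}\alpha'$ and $\operatorname{Im}\beta'$ are $O(\rho^2)$. For sufficiently small $\rho$ the induction closes. It defines an infinite Co/Cu sequence that does not depend on $Z$.

It remains to compare $x_0=0$ with the true amplitude. Fix a small $Y>0$. Through (2), each $x_i=O(\rho)$ corresponds to $\tilde g=z(1+x_i)/(1+z^2x_i)$, and $\operatorname{Im}\tilde g>0$. By the recursion in (2), the error in (13) is equivalent to a complex potential $\Delta V=O(e^{-1/Z})$ on the last plane of the cell. Thus the $x_i$ describe an exact solution $\tilde\psi$ for the potential $V+\Delta V$.

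For small $Y$ we have $|\Delta V|\le\frac12\operatorname{Im}\varepsilon$. The current $I_l=\operatorname{Im}(\tilde\psi_l\tilde\psi^*_{l-1})$ obeys

$$I_l-I_{l+1}=\operatorname{Im}(\varepsilon-\Delta V_l)\,|\tilde\psi_l|^2$$

and is positive at every cell boundary. Hence $\tilde\psi$ is square summable, and $\tilde g_0$ is the surface Green function for $V+\Delta V$. The resolvent identity gives $|g_0-\tilde g_0|\le2\sup|\Delta V|/(\operatorname{Im}\varepsilon)^2$. Therefore

$$|r_\sigma|\le CY^{-2}e^{-1/(\Lambda Y)}\le C'e^{-1/(2\Lambda Y)}.$$

The last bound extends to all $Y>0$, since $r_\sigma$ is bounded. Together with (5), this proves (A).

*No slab can do better.* For a bounded analytic function $f\not\equiv0$ in $\operatorname{Re}s>0$ there is a finite $\mu\ge0$ with two properties [11]. First, $|f(s)|\le\sup|f|\,e^{-\mu\operatorname{Re}s}$. Second, by the Ahlfors–Heins theorem, $s^{-1}\ln|f(s)|\to-\mu$ as $s\to+\infty$ outside a set of finite logarithmic length. Applied to $F$, with $s=1/Y-1/Y_*$, this gives

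$$|F(Y)|\le Ce^{-\mu/Y},\qquad Y\ln|F(Y)|\to-\mu\quad(Y\downarrow0),\tag{14}$$

the limit being taken outside such a set.

There is a bound $\mu\le\mu_*$ valid for all slabs. Otherwise Montel's theorem would give a sequence of functions $F$ converging to zero locally uniformly in the half-strip. This contradicts the uniform expansion $F=(u_\downarrow-u_\uparrow)z+O(z^2)$.

Regard $j$ as a function of $t$, and suppose that $j(t)\ge-e^{-c_0\sqrt t}$ for all large $t$, with $c_0>0$. We shall show that $\mu\ge\omega^2c_0^2/8$, where $\omega>0$ is a numerical constant. To exclude cancellation between the harmonics in (5), we isolate the first one with a filter.

For integers $M,N\ge1$, let $\Delta_M$ be the least distance of $q,2q,\dots,(M+1)q$ from $2\pi\mathbb Z$. Put $L=\lceil18/\Delta_M\rceil$ and

$$P(x)=\Big(\frac{1+x+\dots+x^{L-1}}L\Big)^N=\sum_kw_kx^k .$$

The weights $w_k$ are non-negative and sum to one. On the radii of the unit disc with arguments $\pm q,\dots,\pm(M+1)q$ we have $|1-x|\ge\Delta_M/\pi$, and hence $|P|\le e^{-N}$.

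Insert (5) into $\sum_kw_kj(t+k)$. All harmonics $m\le M$ are suppressed by $e^{-N}$. By (14), the rest contribute $O(\theta^Me^{-2\sqrt{\mu Mt}})$. In $\sum_kw_ke^{-iqk}j(t+k)$ the same holds, except that the unconjugated term $m=1$ survives. The first sum controls the second, because $|j(t)|\le j(t)+2e^{-c_0\sqrt t}$. For large $N$ and all integers $t\ge T=\lceil N^2/c_0^2\rceil$ we conclude that

$$\Big|\int_0^\infty f_1P(e^{-Y})e^{-tY}dY\Big|\le Ce^{-N},\qquad\text{provided}\quad\theta^Me^{-2\sqrt{\mu MT}}\le e^{-N}.\tag{15}$$

The constants here and below do not depend on $M$ or $N$.

We now invert (15). The function $\eta(Y)=f_1P(e^{-Y})e^{-TY}$ is analytic and uniformly bounded for $\operatorname{Re}Y>0$, $|Y|<Y_*$, and $\int_0^\infty|\eta|\,dY\le C$. Consider

$$\Xi(s)=\int_0^\infty\frac{\eta(Y)\,dY}{1-e^{-Y-s}},\qquad 0<|s|<Y_*/4 .$$

For $|\arg s|\le\pi/4$, the geometric series and (15) give $|\Xi|\le Ce^{-N}/|s|$. Turn the part $|Y|<Y_*/2$ of the contour to the direction $\pm3\pi/8$, and return to the real axis along an arc. This continues $\Xi$ up to $\arg s=\pm5\pi/4$, with $|\Xi|\le C/|s|$.

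For small $Y>0$, apply the two-constants theorem in the regions $Y/2<|s|<2Y$, $\pi/4<\pm\arg s<5\pi/4$. It gives

$$|\Xi(Ye^{\pm i\pi})|\le CY^{-1}e^{-\omega N}.$$

Here $\omega$ is the harmonic measure of the side $\arg s=\pm\pi/4$, which by scale invariance does not depend on $Y$. The two values of $\Xi$ differ by the residue term $\pm2\pi i\,\eta(Y)$. Since $|f_1|\ge cY|F|$ for small $Y$, and $P(e^{-Y})\ge e^{-LNY}$, we obtain

$$|F(Y)|\le CY^{-2}\exp[-\omega N+(T+LN)Y].$$

Use this on the interval $[Y_N/2,Y_N]$, where $Y_N=\omega N/[2(T+LN)]\to0$. These intervals have logarithmic length $\ln2$, so they eventually contain non-exceptional points of (14). Along any sequence $N\to\infty$ that satisfies the proviso in (15), it follows that

$$\mu\ge\frac{\omega^2}8\limsup\frac{N^2}{T+LN}.\tag{16}$$

We apply (16) twice. First let $M+2$ run through the continued-fraction denominators of $q/2\pi$, so that $\Delta_M>\pi/(M+2)$. Take $N=\lfloor M\ln(1/\theta)\rfloor$. The proviso holds and $L=O(N)$, so $\mu>0$.

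Knowing this, fix $M$ with $2\sqrt{\mu M}\ge c_0$ and let $N\to\infty$. The proviso holds again, and now $L$ is constant. Hence $\mu\ge\omega^2c_0^2/8$.

Our supposition is therefore false whenever $c_0>\sqrt{8\mu_*}/\omega$. The same argument applies to $-j$. Since $t<n$, this proves (B).

*The strong coupling is preserved.* Each energy difference in (1) comes from reversing one plane. It is thus a sum of two terms (3), with $u=\pm(u_\uparrow-u_\downarrow)$ and $G$ taken at that plane. Compare two slabs that agree for $D$ planes behind the trilayer, and turn the contour for their difference onto $Y>0$.

Away from the real axis the resolvent decays exponentially with distance, here at a rate of at least $cY$ [12]. The two Green functions therefore differ by at most $CY^{-2}e^{-cDY}$. By the resolvent identity, $|1+uG|$ and its reciprocal are both at most $1+C/Y$. The difference of the logarithms is consequently bounded by $C(1+|\ln Y|)$ for $Y\le1$ and by $Ce^{-cDY}$ for $Y\ge1$. At each $Y$ it tends to zero as $D\to\infty$, uniformly in $n$ and in the rest of the slab. Dominated convergence gives the first statement of (C). The same argument, with the free plane receding, gives $J(n)\to J_\infty$.

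To second order in the potentials, $J_\infty$ is given by (4) with $r_\sigma=b_\sigma$ and $d=3$. At $k_F=7\pi/12$, where $e^{6ik_F}=-i$, this yields

$$J_\infty=-\frac{\nu(u_\uparrow-u_\downarrow)^2}{2\pi}\int_0^\infty\frac{\sinh s\,(\cosh s-\cos^2k_F)}{|\sin(k_F+is)|^2}\,e^{-6s}ds+O\big((|u_\uparrow|+|u_\downarrow|)^3\big).$$

The integrand is positive. Thus $J_\infty<0$ when the two potentials are scaled down together, and by continuity also for neighbouring parameters, including irrational $k_F/\pi$. Applying (A) to the trilayer followed by sufficiently many Cu planes completes the proof of (C).

These results answer, within the model, the question of the sign raised in [5]. By (B), the weak coupling cannot stay ferromagnetic at all large $n$, whatever lies behind the first Co plane. By (C), any strict pattern such as $J<0<j$ for $3\le n\le6$ that holds for the bare trilayer survives when the modulation is buried deeply enough. The infinite modulation is necessary for (A). For a finite stack in Cu, $F$ is a non-zero rational function of $z$, so $\mu=0$, and the first application of (16) excludes any bound of that form.

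The scope of the results should be kept in mind. They concern one band with one spanning vector, perfect planes and zero temperature, and they are not first-principles predictions for real Co/Cu. The buried moments are assumed to be pinned. The constant $c_1$ depends on the prescribed beginning of the slab and has not been optimized, so the gain may set in only at large $n$. We have not calculated the magnetoresistance.

In conclusion, the reduction of the weak coupling by a modulated biasing slab is limited neither to a constant factor nor to a higher power of $1/n$. Whole Co and Cu monolayers suffice to reach the law $\exp(-c\sqrt n)$, at any scattering strength and with the strong coupling preserved. No slab with a Co front plane can improve the exponent $\frac12$.
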